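# Summation of transseries solutions without nonresonance or rank conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin proved that the transseries solutions of a nonresonant rank-one analytic system are summable, and that their sums are all the decaying solutions. We treat an arbitrary analytic system with a formal solution. The rank is arbitrary, the leading matrix may be resonant, non-diagonalizable or singular, and the exponentials may have different degrees. We prove that the multisummed transseries converges and gives all solutions with the prescribed asymptotics, under one finite geometric condition. This condition is automatic when the leading matrix is invertible, and for real exponentials. It is sharp apart from a borderline case: without it, the summed transseries can diverge.

## 1. Introduction

### 1.1 Known results

Costin [C1, Theorems 3 and 4] considered $y'=f(1/x,y)$ when the eigenvalues of $\partial_yf(0,0)$ in each half-plane are linearly independent over $\mathbb Z$ and the Stokes lines are distinct. He proved three things about summation.

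- The Borel-summed transseries converges.
- Its sums are exactly the solutions asymptotic to the formal power series solution.
- On Stokes lines there is a real, multiplicative, equation-independent summation.

The rank-one theory was developed further in [CC] and [BK]. The other closest results I know are the following.

- Ōuchi [O] obtains convergent Borel-summed transseries in any rank. He assumes distinct eigenvalues and no resonance $\lambda_j=k\cdot\lambda$ with $|k|\ge2$, and works in nonsingular directions.
- De Maesschalck and Kristiansen [DK] allow Jordan blocks in an invertible leading matrix. They obtain a summable conjugacy to a system that retains the resonant monomials, with $x$-dependent coefficients.
- Kamimoto [K] proves that the power series solution is resurgent in rank one, for any invertible leading matrix.

In all these works the exponentials have a single degree. For general systems, Braaksma [B] and Ramis–Sibuya [RS] prove that each individual power series solution is multisummable. This gives no uniform control of the infinitely many series in a transseries. The classical convergent expansions, such as Iwano's [I], have coefficients that are only asymptotic to the formal ones and are not determined by them. Costin [C2] suggested that the method of [RS] should extend to transseries.

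### 1.2 Setting

Consider
$$y'=F(x,y)=x^mf(1/x,y),\qquad y\in\mathbb C^n,\quad m\in\mathbb Z,\tag{1}$$
with $f$ holomorphic near $(0,0)$. Assume only that (1) has a formal solution $\hat y_0\in x^{-1}\mathbb C[[x^{-1}]]^n$.

By the Hukuhara–Turrittin theorem [W], after a substitution $x\mapsto x^\nu$, which we suppose made, the linearization $z'=\partial_yF(x,\hat y_0)z$ has a formal fundamental matrix
$$\hat He^{q},\qquad \hat H=\hat Gx^L,\qquad q=\operatorname{diag}(q_1,\dots,q_n).$$
Here $q_j\in x\mathbb C[x]$, $\hat G\in GL_n(\mathbb C((x^{-1})))$, and $L$ is a constant matrix commuting with $q$. We call the $q_j$ the *exponents*. Let $r=\max(1,\deg q_1,\dots,\deg q_n)$.

Directions are real numbers. "Near $\varphi$" means on some sector $|\arg x-\varphi|<\varepsilon$, $|x|>R$. A function is *moderate* if it is $O(|x|^M)$ for some $M$, and *flat* if it is $O(|x|^{-M})$ for all $M$.

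A nonzero $Q\in x\mathbb C[x]$ with leading term $cx^d$ *decays*, is *neutral*, or *grows* at $\varphi$ according as $\operatorname{Re}(ce^{id\varphi})$ is negative, zero, or positive. The direction $\varphi$ is *singular* for $Q$ if $ce^{id\varphi}<0$.

Fix a direction $\theta$. Let $p=(p_1,\dots,p_s)=(q_1,\dots,q_s)$ be some of the exponents that decay at $\theta$. Call $p$ *full* if it contains all of them. There is a formal transseries solution
$$\hat y(C)=\sum_{k\in\mathbb N^s}C^ke^{k\cdot p}\,\hat y_k,\qquad C\in\mathbb C^s,$$
in which $\hat y_{\mathbf e_i}$ is the $i$-th column of $\hat H$. Each $\hat y_k$ is a finite sum of Laurent series multiplied by factors $x^\beta(\log x)^j$. Each resonance $k\cdot p=q_j$, $|k|\geq2$, leaves one constant free, and we fix these constants arbitrarily.

Each $\hat y_k$ has lateral multisums $S^\pm\hat y_k$ in the directions $\theta\pm0$ (see §2). We study
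$$Y^\pm(x,C)=\sum_kC^ke^{k\cdot p(x)}\,S^\pm\hat y_k(x).\tag{2}$$

Put
$$\mathcal Q=\{q_j-k\cdot p:\ j\le n,\ k\in\mathbb N^s\},$$
$$T_d^+=\Big(\theta-\frac\pi{2d},\theta+\frac\pi{2d}\Big],\qquad T_d^-=\Big[\theta-\frac\pi{2d},\theta+\frac\pi{2d}\Big).$$
A polynomial $Q$ of degree $d$ has exactly one neutral direction $\chi^\pm(Q)$ in $T_d^\pm$. Our condition says that slower exponentials still decay where faster ones stop decaying.

> **(N±)** If $Q\in\mathcal Q$ decays at $\theta$ and $\deg p_i<\deg Q$, then $p_i$ decays at $\chi^\pm(Q)$.

Only finitely many directions $\chi^\pm(Q)$ occur in this condition (§4.1).

### 1.3 New results

We write $[C^k]$ for a Taylor coefficient at $C=0$.

**Theorem 1.** Fix a sign and assume (N±).

**(a)** For every bounded set of $C$, all the $S^\pm\hat y_k$ extend to a common sector around $\theta$ on which (2) converges absolutely and uniformly. The sum solves (1) and is asymptotic to $\hat y_0$.

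**(b)** If $p$ is full, then $C\mapsto Y^\pm(\cdot,C)$ is a bijection from $\mathbb C^s$ onto the germs of solutions asymptotic to $\hat y_0$ near $\theta$. If no $e^{q_j}$ with $j>s$ is flat on the ray $\arg x=\theta$, it suffices to assume the asymptotics on that ray.

**(c)** If $p$ is full and both (N+) and (N−) hold, then $Y^-(x,C)=Y^+(x,\sigma(C))$ for an entire automorphism $\sigma$ of $\mathbb C^s$. Each $\sigma_j(C)-C_j$ depends only on the $C_i$ for which $e^{p_j-p_i}$ is flat on the ray $\theta$. Consequently
$$S^-\hat y_k=\sum_l\big([C^k]\,\sigma(C)^l\big)\,e^{(l-k)\cdot p}\,S^+\hat y_l .\tag{3}$$
If $\theta$ is singular for no $Q\in\mathcal Q$, then $\sigma$ is the identity.

**Corollary.** Both conditions (N±) hold, so Theorem 1 applies, in each of the following cases.

1. $m\ge0$, $f(0,0)=0$ and $\partial_yf(0,0)$ is invertible. The direction, the rank, the resonances and the Jordan blocks are arbitrary.
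2. $\theta=0$ and the $p_i$ have real leading coefficients. The system and the degrees of the $p_i$ are arbitrary.

In case 1 all exponents have degree $r$, so (N±) is vacuous. In case 2, $|\chi^\pm(Q)|\le\pi/(2\deg Q)<\pi/(2\deg p_i)$.

**Theorem 2.** Suppose that $p$ is full and all $p_i$ have degree $r$, as in case 1.

**(a)** For each compact $V\subset T_r^\pm$ there are $M,R$ such that $|S^\pm\hat y_k(x)|\le|x|^{M|k|}$ for all $k\ne0$, $\arg x\in V$, $|x|\ge R$.

**(b)** The map $\sigma$ is the time-one map of a flow $\sigma^\alpha(C)$ that is polynomial in $(\alpha,C)$.

**(c)** There is an injective homomorphism $S^{\rm med}$ from a differential algebra of transseries to germs of functions near $\theta$. It depends only on $\theta$ and $r$, and for $\theta=0$ it commutes with complex conjugation. It is defined on all $\hat y(C)$ and $\hat y_k$, and
$$S^{\rm med}\hat y(C)=\sum_kC^ke^{k\cdot p}S^{\rm med}\hat y_k=Y^+(\cdot,\sigma^{1/2}(C)).$$
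In particular it also gives the bijection of Theorem 1(b).

**Theorem 3 (sharpness).** Let $q,p,\theta$ be given. Suppose that some $Q\in\mathcal Q$ decays at $\theta$, and that some $p_i$ with $\deg p_i<\deg Q$ grows at $\chi^\pm(Q)$. Then there are a rational system (1) with these exponents and a nonempty open set of $C$ for which (2) diverges at every point of a sector around $\theta$.

For a rank-one system with diagonalizable invertible leading matrix, $r=1$ and $S^\pm$ are the ordinary lateral Borel sums. Thus the three conclusions of Costin listed above hold with no nonresonance assumption.

I do not extend the description of Borel-plane singularities in [C1, Theorem 1]. I also do not decide the borderline case in which (N±) fails only because some $p_i$ are neutral at the directions $\chi^\pm(Q)$.

The level-by-level gluing in §4 follows the idea of [RS]. The use of half the Stokes automorphism in §6 is Écalle's [E].

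## 2. Multisummation

Complex conjugation of the system exchanges the two signs, so we work with $+$ and write $T_d=T_d^+$. Write $g\equiv_dh$ at $\varphi$ if $g-h=O(\exp(-c|x|^{d+1}))$ near $\varphi$ for some $c>0$.

We use the definition of Malgrange and Ramis [MR]. Let $Z_1\supset\dots\supset Z_r$ be closed intervals with $|Z_d|=\pi/d$, and let $Z_0$ be the whole circle. A series $\hat g$ is *multisummable* on $(Z_d)$ if there are $g_0,\dots,g_r$ with these properties.

- For $d<r$, $g_d$ is a section over $Z_d$ of the sheaf of holomorphic functions asymptotic to $\hat g$, taken modulo $\equiv_d$.
- $g_r$ is a holomorphic function asymptotic to $\hat g$ near every direction of $Z_r$.
- $g_d\equiv_{d-1}g_{d-1}$ on $Z_d$.

By the relative Watson lemma [MR], $g_d$ is determined by $\hat g$ and $Z_1,\dots,Z_d$. The sum $g_r$ respects addition, multiplication, differentiation and substitution into convergent series.

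**Multisummability theorem** ([B], [RS]). A formal solution of a system (1) whose exponents are polynomials of degree at most $r$ is multisummable on $(Z_d)$, provided that for each $d$ the midpoint of $Z_d$ is not singular for an exponent of degree $d$. Moving the intervals subject to this condition continues the sum analytically. If all nonzero exponents have degree $d$, the sum is the Borel–Laplace sum of order $d$, and it is asymptotic to the series on all of $Z_d$.

Let $\mathcal D$ be the set of Laurent series $x^MG(1/x,\hat v)$, where $G$ is convergent and $\hat v$ is a formal solution as in this theorem. We may take products of systems. We may also write $\hat v$ as a truncation plus $x^{-N}\hat w$, which preserves the exponents. These two operations show that $\mathcal D$ is a differential field closed under substitution into convergent series.

Moreover, $\mathcal D$ contains the components of any Laurent series solution $\hat u$ of an inhomogeneous linear system over $\mathcal D$ whose exponents are polynomials of degree at most $r$. Indeed, adjoin $x^{-N}\hat u$ to $\hat v$. The new linearization is block triangular, so its exponents are those of the two blocks.

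Put $\mathcal K=\mathcal D[x^\beta\ (\beta\in\mathbb C),\log x]$. The matrix $\hat G$ solves a linear system with exponents $q_i-q_j$, so $\hat H\in GL_n(\mathcal K)$. Also,
$$\frac d{dx}+Q':\mathcal K\to\mathcal K\quad\text{is onto for every }Q\in x\mathbb C[x]\text{ with }\deg Q\le r.\tag{4}$$
To see this, solve term by term, descending in the power of $\log x$. One extra logarithm may be needed when $Q=0$. The resulting series lie in $\mathcal D$ by the preceding paragraph. The kernel in (4) is $\mathbb C$ for $Q=0$ and is zero otherwise.

For $k\neq 0$, the coefficients $z_k=e^{k\cdot p}\hat y_k$ must satisfy
$$z_k'=\partial_yF(x,z_0)z_k+R_k,\tag{5}$$
where $R_k$ is a universal polynomial in the $y$-derivatives of $F$ at $z_0$ and the $z_l$ with $0<|l|<|k|$. Variation of constants and (4) give $\hat y_k\in\mathcal K^n$, with the freedom described in §1.2.

By (5), the Laurent series in $\hat y_k$ come from systems whose exponents lie in $\mathcal Q$. Hence $S^+\hat y_k=S^-\hat y_k$ if $\theta$ is singular for no member of $\mathcal Q$.

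A *chain* is a sequence $I=(I_1\supset\dots\supset I_r)$ of intervals $I_d=(a_d,a_d+\pi/d]$. For $\hat g\in\mathcal K$, define $S^I\hat g$ by summing its Laurent series on the intervals $\overline{I_d}+\varepsilon$, where $\varepsilon>0$ is small depending on $\hat g$. The results above give:

**(S1)** $S^I$ is a homomorphism of differential algebras that respects convergent substitutions. Each $S^I\hat g$ is asymptotic to $\hat g$, hence moderate, near every $\varphi\in I_r$.

**(S2)** If $I_e=I'_e$ for all $e\le d$, then $S^I\hat g\equiv_dS^{I'}\hat g$ at every $\varphi\in I_r\cap I_r'$. This includes $d=0$.

By definition $S^+=S^{(T_1,\dots,T_r)}$. Call a chain *$d$-centered* if $I_e=T_e$ for $e\le d$. For $\varphi\in T_d$ there is a $d$-centered chain whose last interval contains a neighborhood of $\varphi$ relative to $T_d$. Here $T_0=\mathbb R$.

## 3. Local lemmas

The induction in §4 needs a slightly larger class of systems. An *admissible system* has an unknown $y=(v,u)$ and the following properties.

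- $F$ is a power of $x$ times a function holomorphic in $(1/x,v)$ near $0$ and polynomial in $u$.
- It has a formal solution $\hat y_0=(\hat v,\hat u)$, with $\hat v$ over $\mathcal D\cap x^{-1}\mathbb C[[x^{-1}]]$ and $\hat u$ over $\mathcal K$.
- Its linearization has a fundamental matrix $\hat He^q$ with $\hat H\in GL_n(\mathcal K)$ and $\deg q_j\le r$.

Fix an admissible system, a chain $I$, and $\varphi\in I_r$. Put $y_0=S^I\hat y_0$, $H=S^I\hat H$ and $A=\partial_yF(x,y_0)$. Then $y_0$ is a solution, $H'=AH-Hq'$, and $H^{\pm1}$ are moderate. For some $M$, the function $F$ is holomorphic and moderate on $|y-y_0(x)|\le|x|^{-M}$.

A *cone* at $\varphi$ is a set $\Sigma=e^{i\varphi}(R+\{|\arg\zeta|\le\eta\})$. We allow $\eta=0$, a ray, and we increase $R$ freely. Let $\Omega$ be a bounded polydisc centered at $0$. A *family* is a holomorphic solution $Y(x,C)$ on $\Sigma\times\Omega$ such that $Y-y_0$ is flat.

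All estimates for functions of $C$ are uniform on $\Omega$. By Cauchy's inequalities they pass to Taylor coefficients.

The following lemmas are parameter versions of classical arguments of Hukuhara and Levinson.

**Lemma 1.** Let $P_1,\dots,P_n\in x\mathbb C[x]$. Let $\eta$ be small, depending only on $\varphi$ and the $P_j$. Let $\gamma(C)$ be bounded and holomorphic, with $\gamma_j=0$ unless $P_j=0$. Let $h(x,v,C)$ be holomorphic, with $h$ and $\partial_vh$ both $O(|x|^{-2})$ for $x\in\Sigma$ and $|v|\le1+\sup|\gamma|$. Then
$$v'=\operatorname{diag}(P_j')\,v+h(x,v,C)$$
has a holomorphic solution with $v\to\gamma$ as $x\to\infty$. If $\gamma(0)=0$ and $h(x,0,0)=0$, then $v(x,0)=0$.

*Proof.* Rotate so that $\varphi=0$. We solve
$$v_j(x)=\gamma_j+\int^xe^{P_j(x)-P_j(t)}h_j(t,v(t),C)\,dt$$
along the following paths.

- If $P_j$ decays, use the segment from the vertex $R$ to $x$. The kernel is at most $e^{-c|x-t|}$ in modulus.
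- If $P_j$ grows or is zero, use the horizontal half-line between $x$ and $\infty$.
- If $P_j$ is neutral, suppose by symmetry that its leading term is $-iax^d$ with $a>0$. Join $x$ vertically to the upper edge of $\Sigma$, and follow that edge to $\infty$. On the vertical part, $\operatorname{Re}(iP_j')>0$. On the edge, $\arg(e^{i\eta}P_j')+\pi/2$ lies in $[\eta/2,(d+1)\eta]$ for large $R$. So $\operatorname{Re}P_j$ increases along the path away from $x$.

On a ray, use the first path if $\operatorname{Re}P_j\to-\infty$ and the second otherwise.

In every case the kernel has modulus at most $1$. The integral of its modulus against $|t|^{-2}|dt|$ is $O(1/R)$ and tends to $0$ as $x\to\infty$. The integrals are holomorphic in $x$ by Cauchy's theorem. For large $R$ the map is therefore a contraction of the ball $\sup|v-\gamma|\le1$. The last assertion follows from uniqueness of the fixed point. ∎

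**Lemma 2 (correction).** Let $P$ decay at $\varphi$, and let $\eta$ be small, depending only on $\varphi,P,q$. Let $y_*(x,C)$ be holomorphic on $\Sigma\times\Omega$, with $y_*-y_0$ and $e^{-P}(y_*'-F(x,y_*))$ flat. Let $\gamma(C)$ be bounded and holomorphic, with $\gamma_j=0$ unless $q_j=P$. Then there is a family
$$Y=y_*+He^P(\gamma+o(1)).$$
If $\gamma(0)=0$ and $y_*(\cdot,0)$ is a solution, then $Y(\cdot,0)=y_*(\cdot,0)$.

*Proof.* The substitution $Y=y_*+He^Pv$ gives $v'=(q'-P')v+h$, where
$$h=e^{-P}H^{-1}\big(F(x,y_*+He^Pv)-AHe^Pv-y_*'\big).$$
By Taylor's formula, $h$ and $\partial_vh$ are flat for bounded $v$. Apply Lemma 1. ∎

**Lemma 3 (differences).** For two families on a thin cone or a ray,
$$\delta:=H^{-1}(Y-\tilde Y)=(\mathrm{Id}+o(1))\,e^qc(C),$$
with $c$ bounded and holomorphic. We have $c_j\equiv0$ unless $e^{q_j}$ is flat on that cone or ray. On a ray, if $|e^{q_j}|$ is largest among the exponentials with $c_j\not\equiv0$, then $e^{-q_j}\delta_j\to c_j$.

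*Proof.* We have $\delta'=(q'+E)\delta$ with $E(x,C)$ flat. Apply Lemma 1 with $P_i=q_i-q_j$ and $\gamma=\mathbf e_j$, for each $j$. This gives a fundamental matrix $(\mathrm{Id}+o(1))e^q$ that is holomorphic in $C$. The assertions follow, since $\delta$ is flat. ∎

**Lemma 4.** Suppose that $z'=Az+h$, that $z$ is flat near $\varphi$, and that $h\equiv_d0$ at $\varphi$. Then $z\equiv_dHe^q\gamma$ at $\varphi$ for a unique constant vector $\gamma$ supported on the indices $j$ for which $q_j$ decays at $\varphi$ and $\deg q_j\le d$.

*Proof.* Take $P=-c(xe^{-i\varphi})^{d+1}$ with $c>0$ small. Lemma 1 gives a particular solution $He^Pv$ with $v$ bounded. The difference from $z$ is $He^q\gamma$. It is flat near $\varphi$, so it involves only exponents that decay at $\varphi$. Those of degree greater than $d$ can be dropped modulo $\equiv_d$. Uniqueness holds because $e^{q_j}\not\equiv_d0$ when $\deg q_j\le d$. ∎

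## 4. Proof of Theorem 1(a)

We construct a family whose Taylor coefficients are the terms of (2). Convergence then follows from holomorphy in $C$.

### 4.1 Windows

First, the members of $\mathcal Q$ that decay at $\theta$ have only finitely many leading terms. Fix $j$ and $d$. If $q_j-k\cdot p$ has degree $d$, its leading term depends only on the $k_i$ with $\deg p_i\ge d$. If infinitely many such subvectors occurred, Dickson's lemma would give a strictly increasing sequence of them.

Leading terms cannot cancel in a sum of polynomials decaying at $\theta$. So the sequence could increase only in entries with $\deg p_i=d$. Then $q_j-k\cdot p$ would eventually grow at $\theta$, a contradiction.

Let $W_d$ be the convex hull of $\theta$ and all $\chi^+(Q)$, where $Q\in\mathcal Q$ decays at $\theta$ and $\deg Q\ge d$. These are compact intervals with
$$W_1\supset\dots\supset W_{r+1}=\{\theta\},\qquad W_d\subset T_d.$$
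They have two properties.

**(W1)** No $Q\in\mathcal Q$ of degree $d$ decays at every point of $W_d$.

**(W2)** Every $p_i$ of degree less than $d$ decays at every point of $W_d$.

Property (W1) is immediate. For (W2), condition (N+) says that $p_i$ decays at each relevant $\chi^+(Q)$, and it also decays at $\theta$. The intervals on which $p_i$ does not decay have length $\pi/\deg p_i$, so none fits between these two directions.

### 4.2 The induction

Fix these windows. A *datum* consists of:

- an admissible system;
- a list $p$ of polynomials in $x\mathbb C[x]$ of degree at most $r$ that decay at $\theta$;
- a formal solution $\sum C^ke^{k\cdot p}\hat y_k$ with $\hat y_k\in\mathcal K^n$.

We require (W1) and (W2) to hold for its $p$ and its set $\mathcal Q$. The $p_i$ need not be exponents.

A family $Y$ is *$d$-correct at $\psi$* if, for a $d$-centered chain with $\psi\in I_r$,
$$[C^k]Y\equiv_de^{k\cdot p}S^I\hat y_k\quad\text{at }\psi,\text{ for every }k.$$
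No uniformity in $k$ is required. We use this notion only where all $p_i$ decay, so by (S2) the choice of chain does not matter.

We prove the following statements for all data and all polydiscs $\Omega$.

**($\mathrm A_d$)** If all $\deg p_i<d$, then at each $\varphi\in W_d$ there is a family that is $d$-correct at all points of $W_d$ close to $\varphi$.

**($\mathrm B_d$)** If all $\deg p_i\le d$, then at each $\varphi\in W_{d+1}$ there is a family that is $d$-correct at all points of $W_{d+1}$ close to $\varphi$.

These families live on cones with $\eta>0$. In ($\mathrm B_0$) there are no parameters, and we take $Y=S^I\hat y_0$.

### 4.3 ($\mathrm B_{d-1}$) implies ($\mathrm A_d$)

Write $W=W_d$.

**Step 1: normalization.** At $\varphi\in W$, take the family $Y$ given by ($\mathrm B_{d-1}$). Choose a $d$-centered chain $I$ such that $I_r$ contains a neighborhood of $\varphi$ in $W$. The function
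$$y_*=Y-Y(\cdot,0)+S^I\hat y_0$$
solves the system up to $O(e^{-c|x|^d})$ on a thin cone. Apply Lemma 2 with $P=-\frac c2(xe^{-i\varphi})^d$ and $\gamma=0$. The new family is still $(d-1)$-correct, and it equals $S^I\hat y_0$ at $C=0$.

Shrink its cone so that every exponent decaying at $\varphi$ decays throughout the cone and is an allowed choice of $P$ in Lemma 2.

Take a minimal finite cover of $W$ by the open angular intervals $U_0,\dots,U_N$ of such cones. Order their centers $\varphi_a$ increasingly. Choose $\psi_a\in U_{a-1}\cap U_a$ with
$$\varphi_0<\psi_1<\varphi_1<\dots<\psi_N<\varphi_N,$$
such that no nonzero $q_j$ or $q_i-q_j$ is neutral at any $\psi_a$. We now have chains $I^a$, matrices $H_a=S^{I^a}\hat H$ and families $Y_a$ satisfying:

(i) $Y_a(\cdot,0)=S^{I^a}\hat y_0$;

(ii) $Y_a$ is $(d-1)$-correct on $U_a\cap W$.

Let $\delta_a=H_a^{-1}(Y_a-Y_{a-1})$ be the jump on the ray $\psi_a$. By (ii), all its Taylor coefficients are $\equiv_{d-1}0$. The limit in Lemma 3 can be computed coefficientwise. Hence, if $\delta_a\not\equiv0$, its dominant exponent decays at $\psi_a$ and has degree at least $d$.

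**Step 2: removing the jumps of degree $d$.** Choose $\theta'$ slightly larger than $\theta$, so that $|\psi-\theta'|<\pi/(2d)$ on $W$. Write the leading term of an exponent $P$ of degree $d$ as $-\lambda_P(xe^{-i\theta'})^d$. We can arrange that no $\lambda_P$ is real. Then
$$\kappa_P(\psi)=\frac{\operatorname{Re}(\lambda_Pe^{id(\psi-\theta')})}{\cos d(\psi-\theta')}=\operatorname{Re}\lambda_P-\operatorname{Im}\lambda_P\,\tan d(\psi-\theta')$$
is strictly monotone on $W$. It is positive exactly where $P$ decays. On a given ray, a larger value of $\kappa_P$ means a smaller exponential $e^P$.

Consider the finitely many pairs $(a,P)$, where $P$ is an exponent of degree $d$ with $\kappa_P(\psi_a)>0$. List them in nondecreasing order of $\kappa_P(\psi_a)$. For equal $a$, put larger exponentials first. We treat the pairs in this order, preserving (i), (ii) and:

(iii) $\delta_b=o(e^{\tilde P})$ for every pair $(b,\tilde P)$ already treated.

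When we reach $(a,P)$, Lemma 3 and (ii), (iii) give
$$\delta_a=e^P(\gamma(C)+o(1)),$$
with $\gamma$ supported where $q_j=P$. By (i) and (S2), $\gamma(0)=0$.

Suppose that $\kappa_P$ is increasing. Then $P$ decays at $\varphi_a$. Use Lemma 2 to replace $Y_a$ by a family
$$Y_a-H_ae^P(\gamma+o(1)).$$
This preserves (i) and (ii), and makes $\delta_a=o(e^P)$. The only other jump affected is $\delta_{a+1}$, if it exists, and it changes by $O(e^P)$. For a pair $(a+1,\tilde P)$ already treated,
$$\kappa_{\tilde P}(\psi_{a+1})\le\kappa_P(\psi_a)<\kappa_P(\psi_{a+1}).$$
So the change is $o(e^{\tilde P})$, and (iii) persists.

If $\kappa_P$ is decreasing, add $H_{a-1}e^P(\gamma+o(1))$ to $Y_{a-1}$ instead. The argument is the same, since $H_a^{-1}H_{a-1}-\mathrm{Id}$ is flat.

At the end, each jump vanishes or has a dominant exponent of degree greater than $d$. Thus
$$\delta_a=O(e^{-c|x|^{d+1}})\quad\text{on the ray }\psi_a.\tag{6}$$

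**Step 3: identification.** We show by induction on $|k|$ that
$$z_a=[C^k]Y_a-e^{k\cdot p}S^{I^a}\hat y_k$$
satisfies $z_a\equiv_d0$ on $U_a\cap W$. For $k=0$ this is (i).

For $k\ne0$, both terms satisfy (5). The induction hypothesis gives $z_a'=Az_a+h$ with $h\equiv_d0$. By Lemma 4,
$$z_a\equiv_dH_ae^q\gamma_a$$
at each point of $U_a\cap W$. By uniqueness, $\gamma_a$ is locally constant, hence constant on this interval. By (ii), it involves only exponents of degree exactly $d$.

On the ray $\psi_a$, (6) and (S2) give $e^q(\gamma_a-\gamma_{a-1})=O(e^{-c|x|^{d+1}})$. Therefore $\gamma_a=\gamma_{a-1}$.

The common vector is thus supported on exponents of degree $d$ that decay on all of $W$. By (W1) it is zero. This proves ($\mathrm A_d$).

### 4.4 ($\mathrm A_d$) implies ($\mathrm B_d$)

Split $p=(p^<,p^=)$ into the polynomials of degree less than $d$ and those of degree $d$. Split $C=(C_<,C_=)$ and $k=(k_<,l)$ accordingly. We may assume that $p^=$ is nonempty.

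Let $\varphi\in W_{d+1}$. By (W2), all $p_i$ decay at $\varphi$. Choose $P=-a(xe^{-i\varphi})^d$ with $a>0$ so large that $P-q_j$ decays at $\varphi$ whenever $\deg q_j\le d$. Then choose $N\ge1$ such that every $Np_i^=-P$ decays at $\varphi$.

Consider the prolonged system in the unknowns $(u_l)_{|l|<N}$:
$$u_l'=-(l\cdot p^=)'u_l+[\xi^l]\,F\Big(x,\sum_{|\mu|<N}\xi^\mu u_\mu\Big).\tag{7}$$
It has the formal solution
$$\hat u_l(C_<)=\sum_{k_<}C_<^{k_<}e^{k_<\cdot p^<}\hat y_{(k_<,l)}.$$

Its linearization at $C_<=0$ is block triangular over $\mathcal K$, with diagonal blocks $\partial_yF(x,\hat y_0)-(l\cdot p^=)'$. Variation of constants and (4) give a fundamental matrix with exponents $q_j-l\cdot p^=$. Its factor over $\mathcal K$ is block triangular with diagonal blocks $\hat H$, hence invertible. So (7) is admissible.

The set $\mathcal Q$ of (7), formed with the list $p^<$, is contained in the original one. We therefore have a datum.

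By ($\mathrm A_d$), system (7) has a $d$-correct family $(u_l(x,C_<))$ at $\varphi$. Put
$$y_*=\sum_{|l|<N}\xi^lu_l,\qquad \xi_i=(C_=)_i\,e^{p_i^=}.$$
By (7), $F(x,y_*)-y_*'$ is a Taylor remainder of order $N$ in $\xi$. It is therefore $O(|x|^M|\xi|^N)$, which is $e^P$ times a flat function. Lemma 2 gives a family
$$Y=y_*+He^Po(1),\qquad Y(\cdot,0)=u_0(\cdot,0).$$

Let $\psi\in W_{d+1}$ be close to $\varphi$, and put $z=[C^k]Y-e^{k\cdot p}S^I\hat y_k$. Then $e^{-P}z$ is moderate near $\psi$. For $|l|<N$ this follows from the $d$-correctness of $(u_l)$. For $|l|\ge N$ it follows from the choice of $N$.

We show that $z\equiv_d0$ by induction on $|k|$. This holds for $k=0$. For $k\neq0$, equation (5), the induction hypothesis and Lemma 4 give $z\equiv_dHe^q\gamma$, involving only exponents of degree at most $d$. For these exponents $q_j-P$ grows at $\psi$. Since $e^{-P}z$ is moderate, $\gamma=0$. This proves ($\mathrm B_d$).

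### 4.5 Conclusion

By ($\mathrm B_r$), there is a family $Y$ at $\theta$ with $[C^k]Y\equiv_re^{k\cdot p}S^+\hat y_k$ for all $k$.

These congruences are equalities. Indeed, $e^qc\equiv_r0$ forces $c=0$. For $k=0$, equality then follows from Lemma 3. For $k\ne0$, the difference inductively solves $z'=Az$, so it is $He^qc$ with $c=0$.

Thus (2) is the Taylor series of $Y$, which is bounded and holomorphic on $\Sigma\times\Omega$. Since $\Omega$ was arbitrary, Theorem 1(a) follows. ∎

## 5. Proof of Theorem 1(b) and (c)

On the ray $\theta$, any two of the functions $|e^{p_j}|$ are either equal, or one is flat relative to the other. Let $\omega_1\gg\dots\gg\omega_N$ be the distinct ones. Put $\omega_{N+1}=0$ and $J_a=\{j\le s:|e^{p_j}|=\omega_a\}$.

Let $y,\tilde y$ be solutions as in (b). In Lemma 3, applied on a cone or on the ray, only $p_1,\dots,p_s$ can occur. Say that $y,\tilde y$ have *contact $a$* if $\delta=H^{-1}(y-\tilde y)=O(\omega_a)$ on the ray. Every pair has contact $1$. For a pair with contact $a$, the limit
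$$\Delta_a(y,\tilde y)=\big(\lim e^{-p_j}\delta_j\big)_{j\in J_a}$$
exists. It is additive, and it vanishes exactly when the pair has contact $a+1$.

For families, $\Delta_a$ is holomorphic and can be computed coefficientwise. It is the same for $H=S^+\hat H$ and $H=S^-\hat H$.

**Claim.** If $C$ and $\tilde C$ agree on $J_1,\dots,J_{a-1}$, then $Y^\pm(C)$ and $Y^\pm(\tilde C)$ have contact $a$, and $\Delta_a=(C_j-\tilde C_j)_{j\in J_a}$.

Regard the two solutions as families in the free entries of $(C,\tilde C)$. Each nonzero Taylor coefficient of $\delta$ is, up to sign, $H^{-1}e^{k\cdot p}S^\pm\hat y_k$ with $k_j>0$ for some $j\in J_b$, $b\ge a$. It is $o(\omega_a)$ unless $k=\mathbf e_j$ with $j\in J_a$, in which case it is $e^{p_j}\mathbf e_j$. So $\Delta_1,\dots,\Delta_{a-1}$ vanish successively, and $\Delta_a$ is as claimed.

The claim gives injectivity. Given a solution $y$, define successively
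$$C_{J_a}=\Delta_a\big(y,\ Y^+(C_{J_1},\dots,C_{J_{a-1}},0,\dots,0)\big).\tag{8}$$
By the claim and additivity, each step raises the contact by one. After $N$ steps, $y=Y^+(C)$. This proves (b).

Now take $y=Y^-(C)$. Formula (8) defines $\sigma(C)$ and shows that it is entire. Suppose that $C,\tilde C$ agree on $J_1,\dots,J_{a-1}$. Applying the claim for both signs shows that $\sigma(C),\sigma(\tilde C)$ also agree there, and that
$$\sigma_j(C)-\sigma_j(\tilde C)=C_j-\tilde C_j\qquad(j\in J_a).$$
This is the stated triangular form, and it makes $\sigma$ an automorphism. Taking Taylor coefficients gives (3). The last assertion of (c) follows from §2 and injectivity. ∎

## 6. Proof of Theorem 2

**(a)** We may assume that $V$ is an interval containing $\theta$. In the variable $t=(xe^{-i\theta})^r$, the region $\arg x\in V$, $|x|\ge R$ is invariant under $t\mapsto t+u$ for $u\ge0$.

Put $w_k=H^{-1}S^+\hat y_k$. By (5), these functions continue to one such region and satisfy
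$$w_k'=(q-k\cdot p)'w_k+[C^k]\,g\Big(x,\sum_{l\ne0}C^lw_l\Big),$$
where $g(x,w)=H^{-1}(F(x,y_0+Hw)-F(x,y_0)-AHw)$. With $X=|x|^{M_0}$ and $M_0$ large, each component of $g$ is majorized by
$$\sum_{\mu\ge2}X^{\mu+1}\Big(\frac{w_1+\dots+w_n}n\Big)^\mu.$$

All $p_i$ have degree $r$ and decay at $\theta$. Hence there are $c>0$ and $k_0\ge\max(2,2/c)$ such that, for large $R$,
$$\operatorname{Re}\frac d{dt}(q_j-k\cdot p)\ge c|k|\qquad(|k|\ge k_0).$$

Let $b=\sum b_kC^k$ be the solution with $b(0)=0$ of
$$b=\sum_{0<|k|<k_0}C^k+\frac{b^2}{1-b}.$$
It converges by the implicit function theorem. Choose $a\ge3$ so that, in the maximum norm,
$$|w_k|\le b_kX^{a|k|-3}\tag{9}$$
for $0<|k|<k_0$. We prove (9) for $|k|\ge k_0$ by induction.

Since $\mu+1-3\mu\le-3$ for $\mu\geq 2$, the forcing term is at most $b_kX^{a|k|-3}$. The function $w_k$ is moderate, while nonzero homogeneous solutions grow exponentially. So $w_k$ is obtained by integrating from $t+\infty$. Using $|dx/dt|\le1$, we get
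$$|w_k|\le b_kX^{a|k|-3}\int_0^\infty e^{-c|k|u}\Big(1+\frac u{|t|}\Big)^{M_0a|k|/r}du.$$
For $R$ large, independently of $k$, the integral is at most $2/(c|k|)\le1$. This proves (9), and (a) follows.

**(b)** We show by induction on $a$ that, for $j\in J_a$, a monomial $C^k$ occurs in $\sigma_j$ only if $e^{p_j}=O(e^{k\cdot p})$ on the ray $\theta$.

Let $\tau=(\sigma_{J_1},\dots,\sigma_{J_{a-1}},0,\dots,0)$. Then
$$[C^k]Y^+(\tau(C))=\sum_l\big([C^k]\tau^l\big)e^{l\cdot p}S^+\hat y_l.$$
By the induction hypothesis, only terms with $e^{l\cdot p}=O(e^{k\cdot p})$ occur. The numbers $[C^k]\tau^l$ grow at most geometrically in $l$, so by (a) the terms with large $|l|$ sum to $O(e^{k\cdot p})$. The whole sum is therefore $e^{k\cdot p}$ times a moderate function.

The same is true of $[C^k]Y^-$. By (8), $[C^k]\sigma_j=0$ whenever $e^{k\cdot p-p_j}$ is flat. This completes the induction. Since all $p_i$ have the same degree, only finitely many $k$ remain, so $\sigma$ is polynomial.

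By triangularity, we can give the $C_j$ positive integer weights such that $\sigma^*-1$ lowers the weighted degree on $\mathbb C[C]$. Here $\sigma^*$ is composition with $\sigma$. Then
$$\sigma^\alpha(C)=\sum_{\mu\ge0}\binom\alpha\mu(\sigma^*-1)^\mu C$$
is polynomial in $(\alpha,C)$. The group law holds for nonnegative integers, hence identically.

**(c)** Let $\mathbb T_0$ consist of the formal sums
$$T=e^P\sum_ke^{k\cdot\rho}a_k,\qquad a_k\in\mathcal K,$$
with equal exponentials collected, subject to these conditions:

- $P\in x\mathbb C[x]$ has degree at most $r$;
- $\rho$ is a finite list of polynomials of degree $r$ in $x\mathbb C[x]$ that decay at $\theta$;
- for some $M$, $|S^\pm a_k|\le|x|^{M(|k|+1)}$ on a common sector around $\theta$.

This set is closed under products and, by Cauchy's estimates, under differentiation. To add two elements with prefactors $e^{P_1},e^{P_2}$, choose $P$ so that $P_1-P$ and $P_2-P$ have degree $r$ and decay at $\theta$, and append them to the combined list. Termwise summation defines homomorphisms $S^\pm$ on the differential algebra $\mathbb T_0$.

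These homomorphisms are injective. Given $T\ne0$, choose a ray near $\theta$ on which no difference of two distinct exponents of $T$ is neutral. On it, $T$ has a largest nonzero term $e^Qa$, and the bounds give
$$S^\pm T=e^Q(S^\pm a+\text{flat}).$$
The leading part of $S^\pm a$ is $x^b(\log x)^j\sum c_\mu x^{i\beta_\mu}$, a nontrivial finite sum with distinct real $\beta_\mu$. Such a trigonometric sum in $\log |x|$ does not tend to zero. So $S^\pm a$ is not flat, and $S^\pm T\neq0$.

Let $\mathbb T$ be the set of $T\in\mathbb T_0$ for which there are $T_\alpha\in\mathbb T_0$, $\alpha\in\mathbb C$, with common $P,\rho$ and with coefficients polynomial in $\alpha$, such that
$$T_0=T,\qquad S^-T_\alpha=S^+T_{\alpha+1}.$$
By injectivity, any one $T_\alpha$ determines $T_{\alpha+1},T_{\alpha+2},\dots$, and hence all the polynomial coefficients. Sums, products and derivatives of such collections $(T_\alpha)$ are again such collections. Thus $\mathbb T$ is a differential algebra, and
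$$S^{\rm med}T:=S^+T_{1/2}$$
is an injective homomorphism. Its definition does not involve system (1).

For $\theta=0$, conjugation exchanges $S^+$ and $S^-$. So the collection attached to $\overline T$ is $\overline{T_{-\bar\alpha}}$, and for real $x$,
$$S^{\rm med}\overline T=\overline{S^-T_{-1/2}}=\overline{S^+T_{1/2}}=\overline{S^{\rm med}T}.$$

Finally, for $T=\hat y(C)$ take $T_\alpha=\hat y(\sigma^\alpha(C))$. For $T=\hat y_k$ take
$$T_\alpha=e^{-k\cdot p}\sum_l\big([C^k]\sigma^\alpha(C)^l\big)e^{l\cdot p}\hat y_l.$$
These lie in $\mathbb T_0$ by (a), and their coefficients are polynomial in $\alpha$ by (b). They satisfy the required relation because $Y^-\circ\sigma^\alpha=Y^+\circ\sigma^{\alpha+1}$. The formula in (c) is now the Taylor expansion of $Y^+\circ\sigma^{1/2}$. ∎

## 7. Proof of Theorem 3

Write $Q=q_j-k\cdot p$, $d=\deg Q$ and $\chi=\chi^+(Q)$. Since $Q$ decays at $\theta$, we have $k_j=0$ if $j\le s$. Also $\deg q_j\ge d$, so $i\ne j$. For $\mu\in\{-1,\dots,d-2\}$, consider
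$$y_j'=q_j'y_j+x^\mu\,y_1^{k_1}\cdots y_s^{k_s}\frac{y_i^2}{1-y_i},\qquad y_a'=q_a'y_a\quad(a\ne j).$$
Take $\hat y_0=0$, $\hat H=\mathrm{Id}$, and all resonance constants zero.

For an integer $l\ge2$, put $g=lp_i-Q$. The $j$-th component of $\hat y_{k+l\mathbf e_i}$ is the formal solution of $u'=-g'u+x^\mu$. Its sum is a sum of order $d$, so it is moderate near $\chi$. Just beyond $\chi$, the homogeneous solution $e^{-g}$ grows. Hence the corresponding term of (2) has $j$-th component
$$-C^kC_i^l\,e^{q_j(x)}M_\mu(l,x),\qquad M_\mu(l,x)=\int_\Gamma t^\mu e^{g(t)}dt.\tag{10}$$
The path $\Gamma$ follows a circular arc from $x$ to a fixed direction just beyond $\chi$, and then goes radially to infinity.

Choose a ray $\ell$ from $0$, strictly between $\theta$ and $\chi$, on which $Q$ decays and $p_i$ grows. Put $c_0=\sup_\ell(-\operatorname{Re}p_i)\in[0,\infty)$. Fix a sector around $\theta$, disjoint from $\ell$, on which $\operatorname{Re}p_i<-c_0-1$. Fix $x$ in that sector.

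Consider the Cauchy transform
$$\Phi(z)=\int_\Gamma\frac{e^{g(t)}}{t-z}\,dt.$$
Integration by parts gives
$$(e^{-g}\Phi)'(z)=e^{-g(z)}\left(\frac{e^{g(x)}}{x-z}+\int_\Gamma e^{g(t)}\frac{g'(t)-g'(z)}{t-z}\,dt\right).\tag{11}$$

Along $\ell$, the function $e^{-g}\Phi$ starts at $M_{-1}$ and tends to $0$. It jumps by $\pm2\pi i$ at the single point where $\ell$ crosses $\Gamma$.

The divided difference in (11) is a polynomial in $(t,z)$ of degree at most $d-2$, with coefficients $O(l)$. On $\ell$ we have $|e^{-g}|\le e^{c_0l}|e^Q|$. Integrating (11) along $\ell$ therefore gives
$$2\pi\le c_1\,l\,e^{c_0l}\Big(|e^{g(x)}|+\sum_{\mu=-1}^{d-2}|M_\mu(l,x)|\Big),$$
with $c_1$ independent of $l$.

Since $e^{g(x)}=O(e^{-(c_0+1)l})$, some $\mu$ satisfies
$$\limsup_{l\to\infty}|M_\mu(l,x)|^{1/l}\ge e^{-c_0}.$$
Moving $x$ within the sector changes $M_\mu$ by $O(e^{-(c_0+1)l})$. So the same $\mu$ works at every point of the sector. For this $\mu$, the terms (10) are unbounded whenever $C^k\ne0$ and $|C_i|>e^{c_0}$. ∎

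**Example.** The radius of convergence can be zero, even in a nonsingular direction. Take
$$y_1'=-2xy_1+\frac{y_2^2}{1-y_2},\qquad y_2'=-\lambda y_2,\qquad\lambda=e^{i\pi/3},\quad0<\theta<\frac\pi6.$$
Both exponents $-x^2$ and $-\lambda x$ decay at $\theta$, and there are no resonances. By (10), the coefficient of $C_2^l$ in the first component of (2) is
$$-e^{-x^2}\int_x^{i\infty}e^{t^2-l\lambda t}dt=-e^{-x^2}e^{-l^2\lambda^2/4}\int_{x-l\lambda/2}^{i\infty}e^{u^2}du.$$
As $l\to\infty$, the last integral tends to $i\sqrt\pi$, while $|e^{-l^2\lambda^2/4}|=e^{l^2/8}$. Every series in the transseries is Borel summable of order $2$, yet (2) diverges for every $x$ and every $C_2\ne0$.
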